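# On-Shell Theory of Internal Source X-Ray Holographies: Bremsstrahlung to All Orders in the Atomic Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

The amplitude for bremsstrahlung x-ray holography (BXH) in a cluster of atoms is derived to all orders in the atomic potentials and in the coherent scattering of the photon, with full spin and polarization dependence. For nonoverlapping atoms it is fixed exactly, at any spacing, by the on-shell amplitudes of the isolated atoms. For atoms with exponential tails it is a finite sum of such amplitudes, up to an error that falls exponentially with the spacing $d$. Off-shell effects are therefore absent at every order in $1/d$. We also obtain the photon yield for an isotropic electron flux through order $1/d^2$. Besides the classical hologram, it contains fringes carried by real electrons. A leading-order estimate makes these comparable to the nearest-neighbor hologram in copper and larger in diamond. A broad spread of electron energies suppresses them.

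## I. Introduction

Gabor invented holography in 1948 in the hope of seeing atoms [1]. Szöke observed in 1986 that an atom of the sample can itself supply the reference wave [2]. Ten years later this idea was realized as x-ray fluorescence holography (XFH) [3] and multiple energy x-ray holography (MEXH) [4]. A bremsstrahlung version followed [5].

The quantum theory of these methods is due to Miller and Sorensen [6]. They treated bremsstrahlung at one atom in Born approximation, followed by one scattering of the photon at a second atom, and dropped the spin-dependent terms. They expanded the intermediate states to first order about the mass shell and found numerically that the corrections are small in copper.

Later work has refined the photon propagation. Bortolani, Celli, and Marvin gave a vector theory of MEXH [7], and Bai obtained the complete near-field corrections for a point dipole source and single scattering [8]. Electron multiple scattering has been included in calculations of bremsstrahlung isochromats [9], which concern the spectrum and not the hologram. In the dipole approximation, the acceleration form of the matrix element confines the emission to the atoms [10]. That device requires a uniform photon field, and so excludes holography.

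Two questions remain. Can the amplitude be reduced to on-shell quantities when the electron is scattered strongly and every atom both radiates and scatters? If so, is the measured pattern the classical hologram?

For elastic scattering by nonoverlapping centers, Bég's theorem answers the first question [11]. Bremsstrahlung is harder because its source, the transition current between two continuum states, fills all space. What localizes the emission is kinematics: a free electron cannot radiate, since the momenta miss balancing by at least a fixed amount $q$. The length $1/q$ is the familiar formation length [12]. We turn this observation into an estimate on the full amplitude.

Our main result is Eq. (13). It gives the amplitude of the cluster as a finite sum of on-shell amplitudes of isolated atoms, with an exponentially small error. It holds for any atomic charge and allows the atoms to overlap. For nonoverlapping atoms, Eq. (12) has no error at all. The second question is answered by Eq. (28): the hologram is classical through order $1/d^2$ when the electrons are spread in both direction and energy.

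Sect. II records the classical hologram, and Sect. III defines the quantum amplitude. Sect. IV presents the separated atom formula, whose remainder is bounded in Sect. V. Sect. VI derives the measured yield, and Sect. VII treats XFH and MEXH. The last section summarizes the results and their limits.

## II. Classical Internal Source X-Ray Holography

Consider a randomly oriented source that radiates at frequency $\omega$. Let fractions $f_{EJ}$ and $f_{MJ}$ of its power go into electric and magnetic multipoles of order $J$. An object atom sits at displacement $\vec r$, at an angle $\theta$ from the detected wave vector $\vec k$. We set $\hbar=c=1$.

A multipole $(J,M)$ emits helicity $h$ along $\hat n$ with amplitude proportional to $D^J_{Mh}(\hat n)$, times $h$ in the magnetic case. Summing the interference of the directions $\hat k$ and $\hat r$ over $M$ gives the Wigner function $d^J_{hh'}(\theta)$. The Thomson amplitude is $-r_eZF(\theta)d^1_{hh'}(\theta)$, where $r_e$ is the classical electron radius and $F(0)=1$. The relative change in the unpolarized yield is then, at large $r$,

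$$
\frac{\delta Y}{Y_0}=-\frac{2r_eZF(\theta)}{r}\,\Pi(\theta)\cos(\omega r-\vec k\cdot\vec r), \tag{1}
$$

$$
\Pi=\sum_J\left[(f_{EJ}+f_{MJ})\,d^J_{11}d^1_{11}+(f_{EJ}-f_{MJ})\,d^J_{1,-1}d^1_{1,-1}\right]. \tag{2}
$$

Here $|\Pi|\le1$, and an electric dipole gives the usual factor $(1+\cos^2\theta)/2$.

## III. Bremsstrahlung X-Ray Holography (BXH)

We take $N$ fixed spherical atoms at positions $\vec x_a$. Their smallest separation is $d$, and the diameter of the cluster is at most a fixed multiple of $d$. Atom $a$ presents a real potential $V_a$ to the electron and a smooth susceptibility $\chi_a$ to the photon, with

$$
|V_a|,\ |\chi_a|,\ |\nabla\chi_a|\le Ce^{-\mu|\vec x-\vec x_a|}. \tag{3}
$$

Thus the nucleus has a finite size, but $V_a$ need not be weak. Thomson scattering by an electron density $n_a$ corresponds to $\chi_a=-4\pi r_en_a/\omega^2$, and a complex $\chi_a$ allows for anomalous dispersion.

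We put $V=\sum_aV_a$ and $\varepsilon=1+\sum_a\chi_a$. We assume that ${\rm Re}\,\varepsilon$ and ${\rm Re}(1+\chi_a)$ have positive lower bounds and that, as usual, the scattering problems have unique solutions. Constants $C$ may depend on the atoms, the energies, and $N$, but not on $d$ or on any direction.

The electron goes from energy $E_i$ and momentum $p_i\hat n_i$ to energy $E_f=E_i-\omega>m$ and momentum $p_f\hat n_f$. The emission amplitude is

$$
{\cal M}=e\int U\,d^3x,\qquad U=\psi_f^\dagger\,\vec\alpha\cdot\vec A\,\psi_i . \tag{4}
$$

Here $\psi_i$ and $\psi_f$ are the exact Dirac scattering states in $V$, with outgoing and incoming scattered waves respectively. By reciprocity, $\vec A$ is the outgoing solution of $\nabla\times\nabla\times\vec A=\omega^2\varepsilon\vec A$ with incident wave $\hat\epsilon^*e^{-i\vec k\cdot\vec x}$. The integral is defined with a smooth cutoff at large distance (Sect. V C). With spinors normalized to $u^\dagger u=1$,

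$$
\frac{d^3\sigma}{d\omega\,d\Omega\,d\Omega_f}=\frac{p_f}{p_i}\,\frac{E_iE_f\,\omega}{2(2\pi)^5}\,|{\cal M}|^2 . \tag{5}
$$

The reference and Thomson graphs of Ref. [6] are the terms of Eq. (4) of first order in one $V_a$, and of zeroth or first order in one $\chi_b$. We keep all the terms.

Let $g_p=e^{ip|\vec x|}/4\pi|\vec x|$, and let $*$ denote convolution. The waves obey [13]

$$
\begin{aligned}
\psi&=\psi_0-(E+\beta m-i\vec\alpha\cdot\nabla)\,g_p*(V\psi),\\
\vec A&=\vec A_0+\omega^2g_\omega*[(\varepsilon-1)\vec A]+\nabla g_\omega*[\vec A\cdot\nabla\varepsilon/\varepsilon],
\end{aligned} \tag{6}
$$

with $g_p$ conjugated for $\psi_f$. We abbreviate each equation as $\phi=\phi_0+K\phi$, and write $K_a$ for the operator of atom $a$ alone. The symbol $p$ stands for whichever of $p_i$, $p_f$, and $\omega$ belongs to $\phi$. Since $dp/dE=1/v>1$ for the electron,

$$
q\equiv p_i-p_f-\omega>0 . \tag{7}
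$$

We now define the on-shell data. Let ${\cal Y}_\Lambda(\hat n)$ be orthonormal spherical harmonics built from positive-energy spinors, or from transverse vectors for the photon. The label $\Lambda$ comprises the total angular momentum $j$, its projection, and the parity. The regular and outgoing free waves are

$$
R_\Lambda(\vec z)=\int d\hat n\,{\cal Y}_\Lambda(\hat n)e^{ip\hat n\cdot\vec z},\qquad
H_\Lambda(\vec z)\to{\cal Y}_\Lambda(\hat z)\frac{e^{ip|\vec z|}}{|\vec z|}. \tag{8}
$$

Their Cartesian components contain only orbital angular momenta $l\le j+1$. A plane wave along $\hat n$ has a column of coefficients $|\hat n\rangle$ in the basis $R_\Lambda$. The matrix $P(\hat n)=\sum_{\rm spin}|\hat n\rangle\langle\hat n|$ has elements ${\cal Y}_\Lambda^\dagger{\cal Y}_{\Lambda'}$ and integrates to unity.

An isolated atom turns $R_\Lambda$ asymptotically into $R_\Lambda+T_\Lambda H_\Lambda$. Its elastic amplitude is $T(\hat n',\hat n)=\langle\hat n'|T|\hat n\rangle$, and its scattering matrix is $S=1+ipT/2\pi$.

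Its bremsstrahlung amplitude $\Gamma_a(\hat n_f,\hat k,\hat n_i)$ is Eq. (4) for that atom alone at the origin. For incident waves with coefficients $c^f,c^\gamma,c^i$, we write

$$
\Gamma_a[c^f,c^\gamma,c^i]=\sum c^{f*}_{\Lambda''}\,c^\gamma_\Lambda\,c^i_{\Lambda'}\,\Gamma^a_{\Lambda''\Lambda\Lambda'} . \tag{9}
$$

By Eq. (8), the $\Gamma^a_{\Lambda''\Lambda\Lambda'}$ are integrals of the physical amplitude over real directions. Both $T$ and $\Gamma_a$ are smooth in the directions (Sect. V C), so their partial waves fall faster than any power of the angular momenta.

## IV. Separated Atom Formula

An outgoing wave from one atom is a regular wave at another. For $|\vec z|<r$, the addition theorem reads $H_{\Lambda'}(\vec r+\vec z)=\sum_\Lambda R_\Lambda(\vec z)G_{\Lambda\Lambda'}(\vec r)$, with

$$
G(\vec r)=ip\sum_l(2l+1)\,i^lh_l(pr)\int\frac{d\hat n}{4\pi}\,P_l(\hat n\cdot\hat r)\,P(\hat n). \tag{10}
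$$

Here $h_l$ is the outgoing spherical Hankel function and $P_l$ is a Legendre polynomial. Only $l\le j+j'$ contributes. The multiple-scattering equations [14] for the wave incident on atom $a$ are

$$
c_a=e^{ip\hat n\cdot\vec x_a}|\hat n\rangle+\sum_{b\ne a}G(\vec x_a-\vec x_b)\,T_b\,c_b . \tag{11}
$$

For the photon $\hat n=-\hat k$. For the final electron, $G(\vec r)T$ is replaced by $G(-\vec r)^\dagger T^\dagger$.

### A. Nonoverlapping atoms

Suppose first that $V_a$ and $\chi_a$ vanish outside disjoint closed balls. In the region $I$ outside the balls, each wave is $\phi_0$ plus the multipoles $T_\Lambda c_{b\Lambda}H_\Lambda$ of all the atoms (incoming multipoles for $\psi_f$).

These waves depend only on the $T$'s. To see this, replace the atoms by others with the same $T$'s. Keep the exterior wave, and fill each ball with the new isolated-atom solution having the same $c_a$. The result solves the new problem, so by uniqueness it is the new solution.

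Within ball $a$, the partial-wave series converge uniformly, because the incident waves are regular in a larger ball. The integral of $eU$ over this ball is therefore the isolated-atom amplitude $\Gamma_a$ less its exterior part $X_a$. Hence

$$
{\cal M}=e\int_IU\,d^3x+\sum_a(\Gamma_a-X_a)[c_a^f,c_a^\gamma,c_a^i]. \tag{12}
$$

The exterior part $X_a$ is an integral of free multipole waves whose coefficients are fixed by the $T$'s. Thus two models of the atoms with the same $T$ and $\Gamma$ give exactly the same BXH amplitude, at any spacing.

### B. Atoms with exponential tails

Equation (12) still contains an integral over empty space, and it does not apply to overlapping atoms. Both drawbacks can be removed at an exponentially small cost.

Return to the general atoms of Eq. (3), and restrict each system (11) to the finitely many channels with

$$
j\le pd/2-1 .
$$

For large $d$ the restricted systems have unique solutions, and

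$$
\boxed{\ {\cal M}=\sum_a\Gamma_a[c_a^f,c_a^\gamma,c_a^i]+O(e^{-\gamma d})\quad\text{for every }\gamma<\gamma_0=\tfrac1{16}\min(q,\mu,\omega,p_f).\ } \tag{13}
$$

The bound is uniform in all directions, spins, and polarizations. Sect. V gives the proof; the factor $1/16$ has not been optimized.

Some restriction on $j$ is needed, since Bai found that the unrestricted on-shell series diverges for overlapping atoms even in XFH [8]. The idea of truncating at $j$ of order $pd$ comes from the fast multipole method [15].

### C. Expansion in the separation

The terminating series for $h_l$ turns Eq. (10) into

$$
G(\vec r)=\frac{e^{ipr}}{r}\sum_{\nu\ge0}\frac1{\nu!}\Big(\frac{i}{2pr}\Big)^\nu\prod_{\kappa=0}^{\nu-1}\big[L^2-\kappa(\kappa+1)\big]\,P(\hat n)\Big|_{\hat n=\hat r}, \tag{14}
$$

where $-L^2$ is the Laplacian on the unit sphere.

The remainder after $\nu$ terms is at most $r^{-\nu-1}$ times a power of $1+j+j'$. This follows from the series itself when $l^2\le pr$, and from Eq. (19) below when $l\le pr<l^2$. Powers of $j$ are absorbed by the rapid decrease of $T$ and $\Gamma$, so Eq. (13) may be expanded term by term. From here on, an order symbol for a column or matrix allows such powers.

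Put $\vec Q=\vec p_i-\vec p_f-\vec k$ and $\vec r=\vec x_b-\vec x_a$. One iteration of Eq. (11) gives

$$
\begin{aligned}
{\cal M}=\sum_ae^{i\vec Q\cdot\vec x_a}\Big\{&\Gamma_a(\hat n_f,\hat k,\hat n_i)
+\sum_{b\ne a}\frac1r\Big[e^{i\omega r-i\vec k\cdot\vec r}\,T_b^\gamma(\hat k,\hat r)\,\Gamma_a(\hat n_f,\hat r,\hat n_i)\\
&+e^{ip_fr-i\vec p_f\cdot\vec r}\,T_b^f(\hat n_f,\hat r)\,\Gamma_a(\hat r,\hat k,\hat n_i)\\
&+e^{ip_ir+i\vec p_i\cdot\vec r}\,\Gamma_a(\hat n_f,\hat k,-\hat r)\,T_b^i(-\hat r,\hat n_i)\Big]\Big\}+O(d^{-2}),
\end{aligned} \tag{15}
$$

with intermediate spins and polarizations summed. The first term in square brackets is the holographic object wave. The other two have the same order in $1/r$ and describe real electrons passing between the atoms.

To obtain the singly scattered object wave to all orders, we use the whole of Eq. (14). This makes the replacement

$$
T_b^\gamma\,\Gamma_a\to\Big[1+\frac{iL^2}{2\omega r}-\frac{L^2(L^2-2)}{8\omega^2r^2}+\cdots\Big]\,T_b^\gamma(\hat k,\hat n)\,\Gamma_a(\hat n_f,\hat n,\hat n_i)\Big|_{\hat n=\hat r}. \tag{16}
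$$

If $L^2$ acts only on the form factor, we recover the expansion of the integral $J_{on}$ of Ref. [6]. The terms that differentiate $\Gamma_a$ begin at relative order $1/\omega r$, the order of the corrections attributed there to virtual particles. Equation (16) shows that all such terms are on-shell effects of the curvature of the wave front.

## V. Short Range Terms

We now prove Eq. (13). A quantity will be called *negligible* if it is $O(e^{-\gamma d})$ for every $\gamma<\gamma_0$. Multiplying by a power of $d$ leaves it negligible. The statements about outgoing waves hold for $\psi_f$ with incoming waves in their place.

### A. Truncation of free waves

Let $\phi$ obey $(\nabla^2+p^2)\phi=0$ and $|\phi|\le1$ for $|\vec z|\le D$. Its component $\phi_l$ is $j_l(p|\vec z|)$ times a spherical harmonic of degree $l$. By the Schwarz inequality, $|\phi_l|\le\sqrt{2l+1}$ in the ball.

For $l\le pD$, project $\phi$ on the sphere $p|\vec z|=l$. There $j_l(l)$ is positive and falls only as $l^{-5/6}$. The expansion coefficients therefore obey

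$$
|c_{lm}|\le C(1+l). \tag{17}
$$

The part of $\phi$ with $l\le pD$ is thus a superposition of plane waves of wave number $p$, whose total weight is bounded by a power of $pD$.

For $l>pD$, consider $y=xj_l'(x)/j_l(x)$, which satisfies

$$
xy'=l(l+1)-x^2-y-y^2 .
$$

At small $x$ we have $y\simeq l-x^2/(2l+3)>\sqrt{l^2-x^2}$. At a first point of equality we would have $xy'=l-y>0$ while the square root decreases, which is impossible. So $y>\sqrt{l^2-x^2}$ for $0<x\le l$.

Integrating this inequality gives $j_l(p|\vec z|)/j_l(pD)\le e^{-l\eta(\zeta)}$ for $|\vec z|\le\zeta D$ and $\zeta<1$. Consequently

$$
\sum_{l>pD}|\phi_l|\le C(1+pD)\,e^{-\eta(\zeta)pD},\qquad
\eta(\zeta)=\int_\zeta^1\frac{\sqrt{1-t^2}}{t}\,dt . \tag{18}
$$

We shall use $\eta(5/8)>1/4$ and $\eta(1/3)>2/3$.

For Dirac and Maxwell waves we may instead truncate at $j\le pD-1$, which preserves the wave equations. The retained part then has $l\le pD$, and the omitted part has $l>pD-2$. The truncation acts on each $\phi_l$ as an orthogonal projection. Equations (17) and (18) therefore remain valid, with different constants.

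Finally, $x|h_l(x)|$ is nonincreasing in $x$ and is of order $l^{1/6}$ at $x=l$. Hence

$$
|h_l(x)|\le C(1+l)/x\qquad(x\ge l). \tag{19}
$$

### B. The waves near an atom

We regard the operators $K$ and $K_a$ as acting on bounded continuous functions. The field $K_a\phi$ is produced by monopole and dipole sources whose density is at most $Ce^{-\mu|\vec y-\vec x_a|}|\phi(\vec y)|$. This has three consequences.

1. We have $|K_a\phi(\vec x)|\le C\sup|\phi|/(1+|\vec x-\vec x_a|)$, so that $\|K_aK_b\|=O(1/d)$ for $a\ne b$.
2. If $\phi$ is bounded by a power of $d$, sources farther than $d/16$ from $\vec x_a$ produce a negligible field and a negligible far-field amplitude.
3. The operator $K_a$ is compact, so uniqueness makes $(1-K_a)^{-1}$ bounded.

The difference $K-\sum_aK_a$ vanishes for electrons. For the photon it involves products $\chi_b\nabla\chi_a$ with $a\ne b$, and is negligible. With $W_b=K_b(1-K_b)^{-1}$, we have the identity

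$$
\Big(1-\sum_aK_a\Big)\Big(1+\sum_bW_b\Big)=1-\sum_{a\ne b}K_aW_b=1+O(1/d). \tag{20}
$$

It follows that $(1-K)^{-1}$, and with it the three exact waves, are bounded uniformly for large $d$.

Next we solve the restricted system (11) in the norm $\|c\|=\max|c_\Lambda|/(1+j)$. Define

$$
O_b=\sum_\Lambda T_\Lambda c_{b\Lambda}H_\Lambda(\vec x-\vec x_b).
$$

By Eq. (19) and the rapid decrease of $T_\Lambda$, we have $|O_b|\le C\|c_b\|/d$ at distances of at least $d/2$ from $\vec x_b$. Equation (17) with $D=d/2$ then shows that $GT$ has norm $O(1/d)$. Iteration gives a unique solution, with $\|c_a\|=O(1)$.

Let $\phi_a=\phi_a^{\rm in}+s_a$ be the exact wave of the isolated atom $a$, with

$$
\phi_a^{\rm in}=\sum_\Lambda c_{a\Lambda}R_\Lambda(\vec x-\vec x_a),\qquad s_a=K_a\phi_a .
$$

These functions are bounded by a power of $d$.

At distances of at least $d/2$ from $\vec x_b$, the difference $s_b-O_b$ is negligible. Indeed, the sources of $s_b$ beyond that radius are negligible by property 2. By spherical symmetry, the remaining sources produce an outgoing wave with $l\le pd/2$. Its far-field amplitude differs negligibly from that of $O_b$, and Eq. (19) carries this bound in to the radius $d/2$.

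Now Eq. (11) says that $\phi_a^{\rm in}$ is the truncation of $\phi_0+\sum_{b\ne a}O_b$. This wave is free and bounded within $d/2$ of $\vec x_a$. By Eq. (18) with $\zeta=5/8$, the truncation error within $5d/16$ is $O(e^{-pd/8})$. In that ball, therefore, $\phi_a$ differs negligibly from

$$
\tilde\phi=\phi_0+\sum_bs_b .
$$

The amount by which $\tilde\phi$ fails to solve the cluster problem is

$$
\tilde\phi-\phi_0-\sum_aK_a\tilde\phi=\sum_aK_a(\phi_a-\tilde\phi).
$$

In each term, the sources within $5d/16$ of $\vec x_a$ are negligible by the last paragraph, and those outside are negligible by property 2. Since $(1-K)^{-1}$ is bounded, $\tilde\phi$ differs negligibly from the exact wave everywhere.

Let $U_a$ be the product in Eq. (4) formed from the three waves $\phi_a$. We have shown that

$$
U-U_a\ \text{ is negligible for }\ |\vec x-\vec x_a|\le5d/16 . \tag{21}
$$

### C. Large distances

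Place the origin in the cluster, and take $R$ much larger than its diameter. Let $\Theta_R$ be any smooth cutoff that equals one for $|\vec x|\le R$, vanishes for $|\vec x|\ge4R$, and has $n$th derivatives of order $R^{-n}$.

Cutoffs at the scales $R$ and $2R$ differ only for $R\le|\vec x|\le8R$. In this region we may drop the sources with $|\vec y|>R/2$, whose effect is exponentially small in $R$. Each wave is then a superposition, of bounded total weight, of a plane wave and of spherical waves from the remaining sources.

Every term of $U$ has a phase $\Phi$ whose gradient is a sum of three vectors of lengths $p_i$, $p_f$, and $\omega$. By Eq. (7), $|\nabla\Phi|\ge q$. Differentiating $\nabla\Phi$, the amplitudes, or the cutoff costs a factor $1/R$. Each integration by parts along $\nabla\Phi$ therefore gains a factor $1/R$.

Summing over the scales $R,2R,4R,\ldots$ shows that the integral (4) exists and is independent of the cutoff, with

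$$
{\cal M}=e\int\Theta_RU\,d^3x+O(R^{-n})\qquad\text{for every }n . \tag{22}
$$

The same argument applies to an isolated atom. Derivatives with respect to the directions or energies introduce only powers of $|\vec x|$ and $|\vec y|$. The first are overcome by further integrations by parts, and the second by Eq. (3). This proves the smoothness of $T$ and $\Gamma_a$ used above.

### D. The space between the atoms

We need an average over a small ball that removes all wave vectors longer than $q$. We use a window of Kaiser–Bessel type [16], with radius $\rho=d/16$:

$$
\begin{aligned}
w(\vec x)&=\frac{q}{4\pi\sinh q\rho}\Big[\frac{\delta(\rho-|\vec x|)}{\rho}+\frac{qI_1(qs)}{s}\Big],\qquad s=\sqrt{\rho^2-|\vec x|^2},\\
\hat w(Q)&=\frac{q}{\sinh q\rho}\,\frac{\sin\big(\rho\sqrt{Q^2-q^2}\big)}{\sqrt{Q^2-q^2}},
\end{aligned} \tag{23}
$$

and $w=0$ for $|\vec x|>\rho$. Up to normalization, this Fourier pair is the retarded Klein–Gordon function at time $\rho$, continued to mass $iq$. The window is positive and has unit integral, and $|\hat w(Q)|\le q\rho/\sinh q\rho$ for $Q\ge q$.

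Let $\vec x_0$ be at least $d/4$ from every nucleus. Sources within $D=3d/16$ of $\vec x_0$ are at least $d/16$ from every nucleus, so dropping them changes each wave negligibly. Each Cartesian component is then a bounded free wave in that ball.

Truncate these components at $l\le pD$. By Eq. (18) with $\zeta=1/3$, the error within $\rho$ of $\vec x_0$ is $O(e^{-pd/8})$. By Eq. (17), the product of the truncated waves is a superposition of plane waves whose total weight is bounded by a power of $d$. All of these have wave vectors of length at least $q$. Hence

$$
(w*U)(\vec x_0)\ \text{ is negligible, uniformly in }\vec x_0 . \tag{24}
$$

The same holds for $U_a$ at all points at least $d/4$ from $\vec x_a$.

### E. Summary of the remainder estimate

Choose $\Theta$ equal to one for $|\vec x|\le2R$ and zero for $|\vec x|\ge3R$. Then $w*\Theta$ is an allowed cutoff in Eq. (22), and $\int(w*\Theta)U=\int\Theta\,(w*U)$.

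Let $B_a$ be the ball of radius $d/4$ about $\vec x_a$, and fix $\gamma<\gamma'<\gamma_0$. Equations (22) and (24) give

$$
\begin{aligned}
{\cal M}&=\sum_ae\int_{B_a}w*U+O(R^3e^{-\gamma'd})+O(R^{-n}),\\
\Gamma_a[c_a^f,c_a^\gamma,c_a^i]&=e\int_{B_a}w*U_a+O(R^3e^{-\gamma'd})+O(d^{C}R^{-n}).
\end{aligned} \tag{25}
$$

The two integrals over $B_a$ involve only points within $5d/16$ of $\vec x_a$. By Eq. (21), they differ negligibly. Take $R=e^{(\gamma'-\gamma)d/3}$, and then take $n$ large. All the errors become $O(e^{-\gamma d})$, which proves Eq. (13).

## VI. BXH in a Diffuse Electron Flux

The final electron is not detected, and the incident electrons are deflected many times in a thick target. We model this by an isotropic, unpolarized flux. The photon yield is then proportional to

$$
Y=\sum_{\rm spins}\int d\hat n_i\,d\hat n_f\,|{\cal M}|^2 .
$$

### A. The yield

Regard $\Gamma_a$, with $c_a^\gamma$ inserted, as a matrix between electron channels. For each electron define $N_{ba}=\sum_{\rm spin}\int d\hat n\,c_bc_a^\dagger$. Equation (13) gives

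$$
Y=\sum_{a,b}{\rm Tr}\big[\Gamma_b\,N^i_{ba}\,\Gamma_a^\dagger\,(N^{f}_{ba})^\dagger\big]+O(e^{-\gamma d}). \tag{26}
$$

Put $\vec r=\vec x_b-\vec x_a$ and $P_\pm=P(\pm\hat r)$. Integration by parts in $\hat n\cdot\hat r$ yields

$$
\int d\hat n\,e^{ip\hat n\cdot\vec r}P(\hat n)=\frac{2\pi}{ipr}\big[e^{ipr}P_+-e^{-ipr}P_-\big]+O(r^{-2}).
$$

Now insert the first iterate of Eq. (11) in $N_{ba}$. A scattered term is $O(1/d)$, and its integral gains another $1/d$ unless its phase is independent of $\hat n$. For $a=b$ no first-order term has such a phase, so $N_{aa}=1+O(d^{-2})$.

For $a\ne b$ exactly two terms do. For the initial electron they contribute $e^{ipr}P_+T_a/r$ and $e^{-ipr}T_b^\dagger P_-/r$. For the final electron they contribute $e^{-ipr}P_-T_a^\dagger/r$ and $e^{ipr}T_bP_+/r$. They combine with the direct term to form scattering matrices:

$$
\begin{aligned}
N^i_{ba}&=\frac{2\pi}{ip_ir}\big[e^{ip_ir}P_+S_a^i-e^{-ip_ir}S_b^{i\dagger}P_-\big]+O(d^{-2}),\\
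N^f_{ba}&=\frac{2\pi}{ip_fr}\big[e^{ip_fr}S_b^fP_+-e^{-ip_fr}P_-S_a^{f\dagger}\big]+O(d^{-2}).
\end{aligned} \tag{27}
$$

Substitution in Eq. (26) gives

$$
\boxed{\ Y=Y_{cl}+Y_{bg}+\sum_{a\ne b}{\cal E}_{ab}+O(d^{-3}).\ } \tag{28}
$$

The first term comes from $a=b$ with $N_{aa}=1$. The trace over electron channels is invariant under rotations and parity, so by Schur's lemma it is diagonal in the photon multipoles:

$$
Y_{cl}=\sum_a\sum_\Lambda Y_{a\Lambda}\,|c^\gamma_{a\Lambda}|^2,\qquad
Y_{a\Lambda}=\sum_{\Lambda',\Lambda''}|\Gamma^a_{\Lambda''\Lambda\Lambda'}|^2 . \tag{29}
$$

The weights do not depend on the angular momentum projection. By reciprocity, $Y_{cl}$ is the classical Maxwell intensity of incoherent multipole sources at the nuclei, with near fields and multiple scattering included. Its leading Thomson fringe is Eq. (1), where $f_{EJ}$ and $f_{MJ}$ are the multipole fractions of the atomic bremsstrahlung cross section.

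The term $Y_{bg}=O(d^{-2})$ comes from $N_{aa}-1$ with an unscattered photon. It is fine structure of the kind studied in Ref. [9]. It depends on $\hat k$ only through the smooth amplitudes $\Gamma_a$, and so carries no fringes.

The pair term does carry fringes:

$$
\begin{aligned}
{\cal E}_{ab}=\frac{4\pi^2e^{-i\vec k\cdot\vec r}}{p_ip_fr^2}\,{\rm Tr}\Big\{&\Gamma_b(\hat k)\big[e^{ip_ir}P_+S_a^i-e^{-ip_ir}S_b^{i\dagger}P_-\big]\\
\times\,&\Gamma_a(\hat k)^\dagger\big[e^{-ip_fr}P_+S_b^{f\dagger}-e^{ip_fr}S_a^fP_-\big]\Big\}.
\end{aligned} \tag{30}
$$

Here $\Gamma_a(\hat k)$ is the isolated-atom matrix for a plane-wave photon. Because ${\cal E}_{ab}$ has the same factor $e^{-i\vec k\cdot\vec r}$ as the hologram, a single-energy reconstruction places it at the same atomic position.

### B. Size of the electron fringes

For identical atoms in Born approximation, we may set $S=1$. Let $Y_0$ be the yield of one atom, and $\Delta_\pm=p_i\pm p_f$. Then

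$$
\frac1{Y_0}\sum_{a\ne b}{\cal E}_{ab}=2\sum_{a\ne b}\big[\xi_-\cos(\Delta_-r-\vec k\cdot\vec r)-\xi_+\cos(\Delta_+r-\vec k\cdot\vec r)\big], \tag{31}
$$

$$
\xi_\mp=\frac{4\pi^2}{p_ip_fr^2}\,\frac{1}{d\sigma/d\omega}\,\frac{d^3\sigma}{d\omega\,d\Omega\,d\Omega_f}\Big|_{\hat n_i=\hat r,\ \hat n_f=\pm\hat r}, \tag{32}
$$

where the cross sections are those of one atom.

In this limit the effect is coherent bremsstrahlung [12,17] averaged over electron directions. The phase $\Delta_-r\simeq\omega r/v$ records the electron's time of flight, as in classical radiation from two successive collisions [18]. Equation (31) is absent from Ref. [6] because only one nucleus there deflects the electron. It is independent of $Z$, while the hologram (1) is proportional to $Z$.

The nonrelativistic dipole limit provides a check. For bare Coulomb fields, the atomic amplitude is proportional to $\hat\epsilon\cdot\vec\Delta/\Delta^2$, with $\vec\Delta=\vec p_i-\vec p_f$. Direct angular integration gives the pair term at any $r$:

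$$
\frac{3e^{-i\vec k\cdot\vec r}}{\ln(\Delta_+/\Delta_-)}\int_{\Delta_-}^{\Delta_+}\frac{d\Delta}{\Delta}\Big[\frac{j_1(\Delta r)}{\Delta r}-|\hat\epsilon\cdot\hat r|^2j_2(\Delta r)\Big]. \tag{33}
$$

Its endpoint contributions reproduce Eqs. (31) and (32), with corrections smaller by a factor $1/\Delta_-r$.

For an estimate we use the unscreened Bethe–Heitler formulas [19]. Write $d\sigma/d\omega=Z^2\alpha^3\Phi_0/m^2\omega$, and define $D_{i,f}=E_{i,f}-p_{i,f}\cos\theta$ and $u_{i,f}=p_{i,f}/D_{i,f}$. Then

$$
\xi_-=\frac{m^2\sin^2\theta}{p_i^2r^2Q^4\Phi_0}\Big[4(E_iu_f-E_fu_i)^2-Q^2(u_i-u_f)^2+\frac{2\omega^2\Delta_-^2}{D_iD_f}\Big], \tag{34}
$$

where $Q^2=\Delta_-^2+\omega^2-2\omega\Delta_-\cos\theta$.

At the kinematics of Ref. [6], a 60 keV electron emits a 20 keV photon. Then $p_i=254.8$ keV, $p_f=206.1$ keV, and formula 3BN of Ref. [19] gives $\Phi_0\simeq56$. At $\theta=30^\circ$, Eq. (34) becomes $\xi_-\simeq1.7\times10^{-3}\,\text{Å}^2/r^2$. The corresponding coefficient in the hologram (1) is at most $r_eZ/r$. For nearest neighbors the comparison is:

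| Solid | $r$ (Å) | $\Delta_-r$ | $\xi_-$ | $r_eZ/r$ |
|---|---|---|---|---|
| Copper | 2.556 | 63 | $2.6\times10^{-4}$ | $3.2\times10^{-4}$ |
| Diamond | 1.545 | 38 | $7.1\times10^{-4}$ | $1.1\times10^{-4}$ |

These estimates omit screening, Coulomb corrections, and higher powers of $1/r$. They indicate that the electron fringes matter most for light elements, for which BXH was proposed.

### C. Recovery of the classical hologram

At fixed $\omega$, the phases in Eq. (30) vary with $E_i$ at the rates $\pm(1/v_i\pm1/v_f)r$. None of these vanishes. Average Eq. (28) over any piecewise smooth electron spectrum on a bounded, closed energy interval above threshold. One integration by parts reduces ${\cal E}_{ab}$ to $O(d^{-3})$, so that

$$
\langle Y\rangle=\langle Y_{cl}\rangle+\langle Y_{bg}\rangle+O(d^{-3}). \tag{35}
$$

The photon phases are unaffected by this average, which changes only the multipole weights in Eq. (29). The fringes are therefore classical through order $1/d^2$, at any atomic charge.

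The spread must be substantial. For nearest neighbors in copper, the slower phase has a period of about 11 keV in $E_i$ at the kinematics above.

The average over incident directions is also needed. For a collimated beam, $N^i_{ba}$ is of order unity, and the pair term in Eq. (26) is of order $1/d$, like the hologram itself.

## VII. XFH and MEXH

In XFH the amplitude is $\int\vec J\cdot\vec A\,d^3x$, where the transition current $\vec J$ is confined by a core orbital. The absorption amplitude in MEXH has the same form, with $\vec A$ the field of the incident beam.

For a current obeying a bound like Eq. (3), Sect. V B alone is sufficient. It allows us to replace $\vec A$ by the isolated-atom wave with coefficients $c_a^\gamma$. The error is $O(e^{-\gamma d})$ for every $\gamma<\min(\mu,\omega)/16$.

This extends the single-scattering, point-dipole formulas of Ref. [8] to extended sources and to all orders of photon scattering. It also shows where to stop the divergent on-shell series for overlapping atoms.

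## VIII. Summary and Discussion

We have reduced the BXH amplitude of a cluster to the elastic and radiative amplitudes of its isolated atoms. The reduction is exact for nonoverlapping atoms, Eq. (12). It has an exponentially small error for atoms with exponential tails, Eq. (13). The separated atom approximation of Ref. [6], with the source amplitude kept inside the angular derivatives as in Eq. (16), thus becomes part of an expansion valid to all orders in $Z\alpha$ and $1/d$.

In the nuclear problem treated by Bég, the only requirement is that the interactions do not overlap. Radiation introduces a second length, $1/q$. At the kinematics used above it is about $0.07$ Å, far below the atomic spacing. It diverges as $\omega\to0$ or $v\to1$, and our bound is not uniform in those limits.

The results have other limits as well. We have not evaluated the constant in Eq. (13), so that equation does not certify a numerical accuracy for overlapping nearest neighbors. The number of atoms is fixed, which leaves out dynamical diffraction in a large perfect crystal. Thermal motion, inelastic scattering of the electron, exchange, and radiative corrections lie outside the model.

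Within these limits, the leading departure from the classical hologram comes from real electrons. It is given by Eq. (30), and it is suppressed when the electron flux is broad in both direction and energy.

## References

[1] D. Gabor, Nature **161**, 777 (1948).

[2] A. Szöke, AIP Conf. Proc. **147**, 361 (1986).

[3] M. Tegze and G. Faigel, Nature **380**, 49 (1996).

[4] T. Gog *et al.*, Phys. Rev. Lett. **76**, 3132 (1996).

[5] S. G. Bompadre, T. W. Petersen, and L. B. Sorensen, Phys. Rev. Lett. **83**, 2741 (1999).

[6] G. A. Miller and L. B. Sorensen, Phys. Rev. B **56**, 2399 (1997); arXiv:cond-mat/9611155.

[7] V. Bortolani, V. Celli, and A. M. Marvin, arXiv:cond-mat/0008290.

[8] J. Bai, Phys. Rev. B **68**, 144109 (2003); arXiv:cond-mat/0305298.

[9] A. Šimůnek, O. Šipr, and J. Vackář, Phys. Rev. Lett. **63**, 2076 (1989); see also Phys. Rev. B **44**, 4832 (1991).

[10] J. B. Pendry, Surf. Sci. **57**, 679 (1976).

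[11] M. A. B. Bég, Ann. Phys. (N.Y.) **13**, 110 (1961).

[12] M. L. Ter-Mikaelian, *High-Energy Electromagnetic Processes in Condensed Media* (Wiley, New York, 1972).

[13] For the Maxwell integral equation, see D. Colton and R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory* (Springer, Berlin, 1998), Ch. 9.

[14] J. Korringa, Physica **13**, 392 (1947); W. Kohn and N. Rostoker, Phys. Rev. **94**, 1111 (1954).

[15] V. Rokhlin, Appl. Comput. Harmon. Anal. **1**, 82 (1993).

[16] R. M. Lewitt, J. Opt. Soc. Am. A **7**, 1834 (1990).

[17] I. D. Feranchuk, A. Ulyanenkov, J. Harada, and J. C. H. Spence, Phys. Rev. E **62**, 4225 (2000).

[18] M. V. Bondarenco and N. F. Shul'ga, arXiv:1406.7269.

[19] H. W. Koch and J. W. Motz, Rev. Mod. Phys. **31**, 920 (1959).
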